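\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbH}{{\mathbb{H}}}
\newcommand{\bbK}{{\mathbb{K}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\frf}{{\mathfrak{f}}}
\newcommand{\calP}{{\mathcal{P}}}
\newcommand{\bdone}{{\boldsymbol{1}}}
\newcommand{\wti}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Chebyshev Polynomials With and Without DCT]{Szeg\H{o}--Widom Asymptotics of Chebyshev Polynomials With and Without DCT}
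\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a regular compact subset of $\bbR$ has strong Szeg\H{o}--Widom asymptotics if and only if it obeys the Parreau--Widom and DCT conditions. Without DCT, Widom's asymptotic formula still holds along a set of degrees of density one for a generic Parreau--Widom set, but it can fail along a subsequence.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout, $\fre\subset\bbC$ is a compact set with logarithmic capacity $C(\fre)>0$ which is regular for potential theory and for which $\Omega=(\bbC\cup\{\infty\})\setminus\fre$ is connected. Our main interest is in $\fre\subset\bbR$. Let $T_n$ be the monic polynomial of degree $n$ with least supremum norm on $\fre$, and let $t_n=t_n(\fre)$ be that norm. The \emph{Widom factors} are
\begin{equation}
W_n=t_n/C(\fre)^n .
\end{equation}

We write $G(z,w)$ for the Green's function of $\Omega$, $G(z)=G_\fre(z)$ for $G(z,\infty)$, and $\rho=\rho_\fre$ for the equilibrium measure. If $c_j$ are the critical points of $G$, repeated according to multiplicity, then $\fre$ is called a \emph{Parreau--Widom} (PW) set when
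\begin{equation}
PW(\fre)\equiv\sum_j G(c_j)<\infty .
\end{equation}

Let $\wti\Omega\cong\bbD$ be the universal cover of $\Omega$ and $\Gamma^*$ the compact group of characters of $\pi_1(\Omega)$, with identity $\bdone$. For $\alpha\in\Gamma^*$, the space $H^p(\alpha)$ consists of the $\alpha$-automorphic functions in $H^p(\bbD)$, where $0\in\bbD$ lies over $\infty$. We regard them as multivalued functions on $\Omega$ with single-valued modulus. For $p<\infty$, $\norm{f}_p^p$ is the value at $\infty$ of the least harmonic majorant of $|f|^p$. The Blaschke product with modulus $e^{-G(z,w)}$ is denoted $B(z,w)$, and its character $\chi_w$. For $w=\infty$ we write $B=B_\fre$ and $\chi_\fre$, and normalize by $B(z)=C(\fre)z^{-1}+O(z^{-2})$. Let
\begin{equation}
\bbH=\overline{\{\chi_\fre^n\mid n\in\bbZ\}}\subset\Gamma^* .
\end{equation}
Following \cite{CSYZ}, $\fre$ has a \emph{canonical generator} if $\bbH=\Gamma^*$. This is a rational independence condition on harmonic measures, and it is generic among real PW sets in the sense explained there.

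Two extremal quantities will be used:
\begin{align}
q(\alpha)&=\log\inf\{\norm{f}_\infty \mid f\in H^\infty(\alpha),\ f(\infty)=1\}, \label{q}\\
K(\alpha,w)&=\sup\{|f(w)|^2 \mid f\in H^2(\alpha),\ \norm{f}_2\le1\}. \label{K}
\end{align}
The functions admitted in \eqref{q} are the \emph{trial functions} for $\alpha$. If there are any, Montel's theorem provides a \emph{Widom minimizer} $F_\alpha$. It also shows that $q$ is lower semicontinuous. Products of trial functions and the maximum principle give
\begin{equation}\label{subadd}
q(\alpha\beta)\le q(\alpha)+q(\beta),\qquad q(\bdone)=0,\qquad q(\alpha)>0\ \text{ for }\alpha\ne\bdone .
\end{equation}
For PW sets the minimizer is unique (\cite{VY}, \cite[Theorem 2.1]{CSYZ}). We rely on two classical results. The second may be taken as the definition of the Direct Cauchy Theorem (DCT) property; see also \cite[Theorem 1.5]{Yud18}.

\begin{theorem}[Widom \cite{Widom71}]\label{TW}
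$\fre$ is a PW set if and only if $q(\alpha)<\infty$ for all $\alpha\in\Gamma^*$. In that case, $q\le PW(\fre)$.
\end{theorem}

\begin{theorem}[Hayashi \cite{Hay}, Hasumi \cite{Hasu}]\label{THH}
For a PW set, DCT is equivalent to continuity of $q$ on $\Gamma^*$, and also to continuity of $K(\cdot,\infty)$ on $\Gamma^*$.
\end{theorem}

The function
\begin{equation}
L_n(z)=T_n(z)B(z)^n/C(\fre)^n
\end{equation}
is a trial function for $\chi_\fre^n$ with norm $W_n$. So $F_n\equiv F_{\chi_\fre^n}$ exists for all $n\ge0$, with $F_0=1$. (Outside the PW class, take any minimizer.) The two asymptotic formulas proposed by Widom \cite{Widom} for $\fre\subset\bbR$ are
\begin{gather}
L_n-F_n\to0\quad\text{uniformly on compact subsets of }\wti\Omega, \label{surmise}\\
W_n/\norm{F_n}_\infty\to2. \label{ratio}
\end{gather}
A sequence indexed by $n\ge0$ is called almost periodic if it extends to an almost periodic function on $\bbZ$, and asymptotically almost periodic if it differs from such a sequence by $o(1)$. One says that $\fre$ has \emph{strong Szeg\H{o}--Widom asymptotics} if \eqref{surmise} holds and both $\norm{F_n}_\infty$ and $F_n(z)$ are almost periodic in $n$, the latter locally uniformly in $z$.

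For finite gap sets, \eqref{ratio} is due to Widom \cite{Widom} and \eqref{surmise} to Christiansen, Simon and Zinchenko \cite{CSZ1}. The result we build on is the following.

\begin{theorem}[Christiansen--Simon--Yuditskii--Zinchenko \cite{CSYZ}]\label{TCSYZ}
If $\fre\subset\bbR$ obeys PW and DCT, then it has strong Szeg\H{o}--Widom asymptotics and \eqref{ratio} holds.
\end{theorem}

This was later extended, still under DCT, to residual polynomials \cite{CSZ5} and to rational functions \cite{ELY}. An interval with isolated points added is treated in \cite{DZ}. A converse was obtained in \cite{CSYZ} for sets with a canonical generator. Recently, Alpan and Zinchenko \cite{AZ} showed, with no such hypothesis, that a regular $\fre\subset\bbR$ with bounded Widom factors is a PW set. The present paper concerns the role of DCT. Our main theorem makes Theorem \ref{TCSYZ} an equivalence for all regular sets.

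\begin{theorem}\label{Tmain}
For a regular compact set $\fre\subset\bbR$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\fre$ obeys the PW and DCT conditions;
\item $\fre$ has strong Szeg\H{o}--Widom asymptotics;
\item $\norm{F_n}_\infty$ is almost periodic;
\item $W_n$ is asymptotically almost periodic and $\liminf_{n\to\infty}W_n=2$.
\end{enumerate}
\end{theorem}

Thus DCT is exactly what almost periodicity requires. One may still hope that \eqref{surmise} and \eqref{ratio} hold for every PW set. The next two theorems show that this is nearly true generically, but false as stated. Fix a translation invariant metric $d$ for locally uniform convergence on $\wti\Omega$ and put
\begin{equation}
e_n=d(L_n,F_n)+\bigl|\,2-W_n/\norm{F_n}_\infty\bigr| .
\end{equation}

\begin{theorem}\label{Tdens}
Let $\fre\subset\bbR$ be a PW set, with or without DCT.
\begin{enumerate}[label=\textup{(\alph*)}]
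\item For each $\delta>0$, the set $\{n\mid e_n<\delta\}$ is infinite and has bounded gaps. In particular, \eqref{surmise} and \eqref{ratio} hold along a subsequence.
\item If $\fre$ has a canonical generator, then \eqref{surmise} and \eqref{ratio} hold as $n\to\infty$ through a set of density one.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Tex}
For each $\eta\in(0,1)$, there are a regular PW set $\fre\subset[0,1]$ with a canonical generator and integers $n_j\to\infty$ so that
\begin{equation}\label{exratio}
W_{n_j}/\norm{F_{n_j}}_\infty\le1+\eta
\end{equation}
and so that \eqref{surmise} fails along every subsequence of $\{n_j\}$.
\end{theorem}

\begin{remark}
So the exceptional set in Theorem \ref{Tdens}(b) cannot be removed. We do not know whether (b) holds without a canonical generator.
\end{remark}

The positive results come from an inequality that holds in every degree and needs neither PW nor DCT.

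\begin{theorem}\label{Tbound}
For every regular compact $\fre\subset\bbR$ and every $n\ge1$,
\begin{equation}\label{bound}
\norm{F_n}_\infty\le W_n\le2\norm{F_n}_\infty .
\end{equation}
\end{theorem}

\begin{remarks}
1. Only the upper bound is new. By Theorem \ref{TW}, it sharpens the bound $W_n\le2e^{PW(\fre)}$ of \cite{CSZ1}. It also gives a short proof of Theorem \ref{TCSYZ} that avoids the Abel map.

2. Both constants are attained. The upper bound is an equality for an interval. If $\fre$ has Lebesgue measure zero, then $F_nB^{-n}$ is a polynomial by Painlev\'e's theorem, so $F_n=L_n$.
\end{remarks}

The converse results are not restricted to the real line.

\begin{theorem}\label{Tplane}
Let $\fre\subset\bbC$ be regular with connected complement.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\exp\bigl(\tfrac12PW(\fre)\bigr)\le\limsup\norm{F_n}_\infty\le\limsup W_n$. In particular, if the Widom factors are bounded, then $\fre$ is a PW set.
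\item $\norm{F_n}_\infty$ is almost periodic if and only if $\fre$ obeys PW and DCT.
\end{enumerate}
\end{theorem}

\begin{remark}
This removes the canonical generator from Theorems 1.4 and 1.5 of \cite{CSYZ}. For $\fre\subset\bbR$, the estimate of $PW(\fre)$ by $\limsup W_n$ is due to Alpan and Zinchenko \cite{AZ}. The planar case is listed as open in \cite{Bay}.
\end{remark}

Section \ref{s2} proves Theorem \ref{Tbound}. Section \ref{s3} deduces asymptotics along sequences on which $q$ is continuous. Section \ref{s4} shows that $q$ is continuous almost everywhere and proves Theorem \ref{Tdens}. The example of Theorem \ref{Tex} is built in Section \ref{s5}. In Section \ref{s6} we show that $\log K(\cdot,\infty)$ has the same mean on every coset of $\bbH$, which is our substitute for a canonical generator. Section \ref{s7} completes the proofs of Theorems \ref{Tplane} and \ref{Tmain}.

\section{Widom Factors are Controlled by Widom Minimizers}\label{s2}

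In this section $\fre\subset\bbR$ and $n\ge1$. Consider the single-valued analytic functions $\phi$ on $\bbC\setminus\fre$ with
\begin{equation}\label{phi}
\limsup_{z\to\fre}|\phi(z)|\le1,\qquad \phi(z)=\lambda z^n+O(z^{n-1}),\quad\lambda>0 .
\end{equation}
By the maximum principle, $|\phi|\le e^{nG}$. So $\phi B^n/(\lambda C(\fre)^n)$ is a trial function for $\chi_\fre^n$ with norm at most $1/(\lambda C(\fre)^n)$. Conversely, a trial function $f$ gives $\phi=fB^{-n}/\norm f_\infty$. Thus the largest possible $\lambda$ is $\lambda_n=1/(C(\fre)^n\norm{F_n}_\infty)$, the extremal $\phi$ correspond to Widom minimizers, and
\begin{equation}\label{tl}
W_n/\norm{F_n}_\infty=t_n\lambda_n .
\end{equation}

\begin{lemma}\label{Lzeros}
A Widom minimizer for $\fre\subset\bbR$ has no zeros off $\bbR$.
\end{lemma}

\begin{proof}
If $F(z_0)=0$ with $z_0\notin\bbR$, then $F(z)(z-\Real z_0)/(z-z_0)$ is a trial function for the same character. The rational factor has maximum modulus less than $1$ on $\fre$. By the maximum principle, the new function has smaller norm than $F$.
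\end{proof}

The next lemma moves polynomials from one real set to another without loss. The measures in its proof are the Aleksandrov--Clark measures of $g$; see \cite{Clark}.

\begin{lemma}\label{Lclark}
Let $E\subset\bbR$ be compact and let $g:\bbC\setminus E\to\bbC\setminus\fre$ be analytic. Suppose that $g(\bar z)=\overline{g(z)}$, that $\Ima g>0$ on the upper half-plane $\bbC_+$, and that $g(z)=z+O(1)$ at $\infty$. Then $t_n(\fre)\le t_n(E)$.
\end{lemma}

\begin{proof}
Let $x\in\fre$. The function $1/(x-g(z))$ maps $\bbC_+$ to itself, is analytic and real on $\bbR\setminus E$, and is asymptotic to $-1/z$. By the Herglotz representation, there is a probability measure $\sigma_x$ on $E$ with
\[
\int\frac{d\sigma_x(t)}{z-t}=\frac1{g(z)-x}=\sum_{j\ge0}\frac{x^j}{g(z)^{j+1}}\qquad(|z|\text{ large}).
\]
Comparing coefficients of $z^{-k-1}$ shows that $\int t^k\,d\sigma_x(t)$ is a monic polynomial of degree $k$ in $x$. So if $P$ is monic of degree $n$, then so is $x\mapsto\int P\,d\sigma_x$. On $\fre$, this polynomial is bounded by $\max_E|P|$.
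\end{proof}

\begin{proof}[Proof of Theorem \ref{Tbound}]
The lower bound holds because $L_n$ is a trial function. For the upper bound, let $\phi$ obey \eqref{phi} with $\lambda=\lambda_n$. Averaging $\phi(z)$ with $\overline{\phi(\bar z)}$, we may suppose that these agree. By Lemma \ref{Lzeros}, all zeros of $\phi$ are real.

Choose $r>1$ so that $\phi'\ne0$ on $\{|\phi|=r\}$; this excludes only countably many $r$. The level set is compact in $\bbC\setminus\fre$, so it consists of finitely many disjoint analytic Jordan curves. By the maximum principle, $U=\{z\in\bbC\setminus\fre\mid|\phi(z)|>r\}$ has no bounded component. Hence the curves are mutually exterior and $U$ is their common exterior.

A curve that missed $\bbR$ would enclose a non-real zero of $\phi$, by the minimum principle. So each curve meets $\bbR$ and is therefore symmetric about $\bbR$. It follows that $U\cap\bbC_+$ is a Jordan domain on the sphere, bounded by the upper halves of the curves and by intervals of $\bbR\cup\{\infty\}$.

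Let $g$ be a conformal map of $\bbC_+$ onto $U\cap\bbC_+$ fixing $\infty$. Let $E\subset\bbR$ be the finite union of compact intervals that corresponds to the half curves. By reflection, $g$ maps $\bbC\setminus E$ conformally onto $U$. After a dilation of the variable, $g(z)=z+O(1)$, so Lemma \ref{Lclark} applies.

The function $\Phi=r^{-1}\phi\circ g$ obeys $|\Phi|>1$ off $E$. Its boundary values from the two sides of $E$ are unimodular and complex conjugate. Thus $\Phi+1/\Phi$ is continuous across $E$, and so entire. It is a polynomial of degree $n$ with leading coefficient $\lambda_n/r$, bounded by $2$ on $E$. Therefore
\[
t_n(\fre)\le t_n(E)\le2r/\lambda_n .
\]
Now let $r\downarrow1$ and use \eqref{tl}.
\end{proof}

\section{Asymptotics at Points of Continuity}\label{s3}

Let $\fre\subset\bbR$ and $\fre_n=T_n^{-1}([-t_n,t_n])\supset\fre$. It is shown in \cite{CSZ1} that $2T_n/t_n=B_{\fre_n}^{\,n}+B_{\fre_n}^{-n}$. Since $G_{\fre_n}\le G$, this gives $|T_n|\le t_n\cosh(nG)$, that is,
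\begin{equation}\label{half}
|L_n(z)|\le\tfrac12W_n\bigl(1+e^{-2nG(z)}\bigr).
\end{equation}

\begin{proposition}\label{Pcont}
Let $\fre\subset\bbR$ be a PW set, $n_j\to\infty$ and $\chi_\fre^{n_j}\to\beta$. Then
\begin{equation}\label{lower}
q(\beta)\le\liminf_{j\to\infty}\log(W_{n_j}/2).
\end{equation}
If, in addition, $q(\chi_\fre^{n_j})\to q(\beta)$, then $e_{n_j}\to0$.
\end{proposition}

\begin{proof}
The functions $L_n$ and $F_n$ are uniformly bounded, by Theorems \ref{TW} and \ref{Tbound}. Any limit of a subsequence of $L_{n_j}$ is a trial function for $\beta$. By \eqref{half}, its norm is at most the lower limit of $W_{n_j}/2$ along that subsequence. Montel's theorem now gives \eqref{lower}.

Under the additional hypothesis, \eqref{lower} and \eqref{bound} yield
\[
\norm{F_\beta}_\infty\le\liminf\tfrac12W_{n_j}\le\limsup\tfrac12W_{n_j}\le\lim\norm{F_{n_j}}_\infty=\norm{F_\beta}_\infty .
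\]
So $W_{n_j}/\norm{F_{n_j}}_\infty\to2$. Moreover, every limit point of $L_{n_j}$ or of $F_{n_j}$ is a trial function for $\beta$ with norm at most $\norm{F_\beta}_\infty$. By uniqueness of the minimizer, both sequences converge to $F_\beta$.
\end{proof}

\section{Almost Every Character is a Point of Continuity}\label{s4}

We first record some standard facts. Winding numbers identify the homology group of $\Omega$ with the continuous functions $N:\fre\to\bbZ$ modulo constants. Let $u_N$ solve the Dirichlet problem on $\Omega$ with boundary values $N$. Then
\begin{equation}\label{char}
\chi_w(N)=\exp(-2\pi i\,u_N(w)).
\end{equation}
For $w=\infty$ this is \cite[Theorem 2.7]{CSZ1}, and a M\"obius map gives the general case. By Pontryagin duality, a subgroup of $\Gamma^*$ is dense exactly when it annihilates no nonconstant $N$. In particular,
\begin{equation}\label{cg}
\bbH=\Gamma^*\iff\int N\,d\rho\notin\bbZ\ \text{ for every nonconstant }N .
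\end{equation}

Call a set \emph{smooth} if it is bounded by finitely many disjoint analytic Jordan curves. For smooth sets and finite gap sets, nondegeneracy of the period matrix of the harmonic measures has the following consequence \cite{Widom}.
\begin{enumerate}[label=(O)]
\item Each $\alpha$ is the character of a zero-free function $O_\alpha$ such that $\log|O_\alpha|$ is a linear combination of the harmonic measures of the boundary components. One can arrange that $\log|O_\alpha|\to0$ uniformly as $\alpha\to\bdone$.
\end{enumerate}
By \eqref{subadd}, $q$ is therefore continuous for such sets.

For a smooth set, let $\Delta=\prod_jB(\cdot,c_j)$, normalized by $\Delta(\infty)=e^{-PW(\fre)}$, and let $\nu$ be its character. The function $R=2\,\partial G/\partial z$ is analytic on $\overline\Omega$ and vanishes there only at the $c_j$ and at $\infty$. On $\partial\Omega$ we have $d\rho=R\,dz/2\pi i$. Cauchy's theorem, applied to $uR/\Delta$, gives
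\begin{equation}\label{cauchy}
\int\frac u\Delta\,d\rho=e^{PW(\fre)}u(\infty),\qquad u\in H^1(\nu).
\end{equation}
Define $p(\alpha)$ as in \eqref{q}, with $H^1$ in place of $H^\infty$. The following duality goes back to Widom \cite{Widom,Widom71}. We include its short proof.

\begin{lemma}\label{Ldual}
For a smooth set, $q(\alpha)+p(\nu\alpha^{-1})=PW(\fre)$.
\end{lemma}

\begin{proof}
Applying \eqref{cauchy} to $u=fh$, with $f\in H^\infty(\alpha)$ and $h\in H^1(\nu\alpha^{-1})$, shows that the left side is at least the right side.

For the converse, let $O=O_\alpha/O_\alpha(\infty)$. Every $f$ that is analytic on $\Omega$ and continuous on $\overline\Omega$ obeys $|f(\infty)|\le e^{-q(\alpha)}\max_{\partial\Omega}|fO|$. By the Hahn--Banach theorem, there is a measure $\mu$ on $\partial\Omega$ with $\int f\,d\mu=f(\infty)$ for all such $f$ and with $\int|O|^{-1}d|\mu|\le e^{-q(\alpha)}$. The F.~and M.~Riesz theorem for smooth domains \cite[Chapter 4]{Fisher} says that the annihilating measure $\mu-\rho$ equals $\psi\,dz/2\pi i$, where $\psi\in H^1(\bdone)$ and $\psi(z)=O(z^{-2})$. Then
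\[
h=e^{PW(\fre)}\,(1+\psi/R)\,\Delta/O
\]
lies in $H^1(\nu\alpha^{-1})$, with $h(\infty)=1$ and $\norm h_1\le e^{PW(\fre)-q(\alpha)}$.
\end{proof}

Now let $\fre\subset\bbC$ be general. If $\eps>0$ is not a critical value of $G$, then $\fre^\eps=\{G\le\eps\}$ is smooth, with Green's function $G-\eps$. Objects attached to $\fre^\eps$ carry the subscript $\eps$. Clearly,
\begin{equation}\label{PWeps}
PW_\eps=\sum_j(G(c_j)-\eps)_+\uparrow PW(\fre)\qquad\text{as }\eps\downarrow0 .
\end{equation}
Characters restrict to smaller domains, and we do not change their names when restricting. The restriction of $\chi_\fre$ is $\chi_{\fre^\eps}$. Every component of $\fre^\eps$ meets $\fre$, so the homology of $\Omega_\eps$ injects into that of $\Omega$. Hence the restriction map $\Gamma^*\to\Gamma^*_\eps$ is onto, and it takes Haar measure to Haar measure.

\begin{proposition}\label{Pae}
Let $\fre\subset\bbC$ be a PW set. For each noncritical $\eps$, there is $\theta\in\Gamma_\eps^*$ so that, for all $\alpha\in\Gamma^*$,
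\begin{equation}\label{sandwich}
q_\eps(\alpha)\le q(\alpha)\le q_\eps(\theta\alpha)+PW(\fre)-PW_\eps .
\end{equation}
Consequently, $q$ is continuous at Haar almost every point of $\Gamma^*$.
\end{proposition}

\begin{remark}
This is an $H^\infty$ analog of a result of Volberg and Yuditskii \cite{VY}, who showed in the $H^2$ setting that failure of DCT affects only a null set of characters.
\end{remark}

\begin{proof}
Restriction to a smaller domain does not increase $H^\infty$ or $H^1$ norms. This gives the first inequality, and also $p_\delta\ge p_\eps$ for noncritical $\delta<\eps$. Using Lemma \ref{Ldual} twice,
\begin{align*}
q_\delta(\alpha)=PW_\delta-p_\delta(\nu_\delta\alpha^{-1})
&\le PW(\fre)-p_\eps(\nu_\delta\alpha^{-1})\\
&=PW(\fre)-PW_\eps+q_\eps(\nu_\eps\nu_\delta^{-1}\alpha).
\end{align*}
Let $\delta\downarrow0$ along a sequence for which $\nu_\eps\nu_\delta^{-1}$ converges in $\Gamma_\eps^*$, say to $\theta$. By Montel's theorem, $q(\alpha)\le\liminf q_\delta(\alpha)$. Since $q_\eps$ is continuous, \eqref{sandwich} follows.

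Both outer terms of \eqref{sandwich} are continuous in $\alpha$, so their difference bounds the oscillation of $q$ at $\alpha$. By invariance of Haar measure, this difference has integral $PW(\fre)-PW_\eps$. By \eqref{PWeps}, the oscillation vanishes almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdens}]
Let $X$ be the set of discontinuities of the restriction of $q$ to $\bbH$. Let $S_\delta=\{n\mid e_n\ge\delta\}$, and let $X_\delta$ be the closed set of limit points of $\chi_\fre^n$ as $n\to\infty$ in $S_\delta$. Proposition \ref{Pcont} says that $X_\delta\subset X$.

(a) Since $q$ is bounded and lower semicontinuous, $X$ is meager in $\bbH$. By Baire's theorem, $X_\delta\ne\bbH$. Choose a nonempty open $V\subset\bbH$ whose closure misses $X_\delta$. Only finitely many $n\in S_\delta$ have $\chi_\fre^n\in V$. On the other hand, $\{n\ge1\mid\chi_\fre^n\in V\}$ is infinite with bounded gaps, because finitely many translates of $V$ by powers of $\chi_\fre$ cover $\bbH$.

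(b) Now $\bbH=\Gamma^*$, so $X_\delta$ is a compact null set by Proposition \ref{Pae}. Choose a continuous $\varphi\ge0$ that equals $1$ near $X_\delta$ and has arbitrarily small integral. Then $\varphi(\chi_\fre^n)=1$ for all large $n\in S_\delta$. By Weyl's equidistribution theorem, the upper density of $S_\delta$ is at most $\int\varphi$. So $S_\delta$ has density zero.

Choose $M_1<M_2<\cdots$ so that $|S_{1/k}\cap[1,M]|\le M/k$ for $M\ge M_k$. Since the sets $S_{1/k}$ increase with $k$, the set $\bigcup_k\bigl(S_{1/k}\cap[M_k,M_{k+1})\bigr)$ has density zero. Off this set, $e_n\to0$.
\end{proof}

\section{A PW Set Without Szeg\H{o}--Widom Asymptotics}\label{s5}

Our set will consist of $0$ and short intervals accumulating at $0$, with $\int_\fre dx/x$ small. Sets with thin components are a known source of examples without DCT; see \cite{Hasu,Yud11}. We tune the intervals to chosen degrees $n_j$. In degree $n_j$, the innermost part of the set acts like a pair of points, for which $t_1\lambda_1$ is $1$ rather than $2$. The remaining intervals are too thin to change this ratio much.

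\begin{proposition}\label{Pstep}
Let $\frf\subset(0,1]$ be a finite gap set with a canonical generator, let $\ell=\int_\frf dx/x$, and let $0<\delta\le1/20$. There are integers $n\to\infty$ and positive numbers $b=b(n)\to0$ with the following property. Suppose that $(1-\delta)b\le a<b$, that $0<s\le\delta b$, and that $\fre$ is a regular compact set with
\begin{equation}\label{stephyp}
\frf\cup[a,b]\subset\fre\subset\frf\cup[a,b]\cup[0,s),\qquad\max_{|z|=s}nG_\fre(z)\le\delta .
\end{equation}
Then $W_n/\norm{F_n}_\infty\le1+4\delta+\ell$ for the set $\fre$.
\end{proposition}

\begin{proof}
Let $\kappa>0$ be the limit of $|B_\frf(z,y)|/|z-y|$ as $z,y\to0$. Let $n\to\infty$ along a sequence for which $\chi_\frf^n$ tends to the character of $B_\frf(\cdot,0)$, and put
\[
b=4\kappa^{-1}e^{-nG_\frf(0)},\qquad y=b/2 .
\]
The $o(1)$ terms below refer to this sequence and do not depend on $a$, $s$ or $\fre$. By \eqref{char}, the character of $B_\frf(\cdot,y)B_\frf^{-n}$ tends to $\bdone$. By (O), there are zero-free functions $O_n$, with $|O_n|\to1$ uniformly, so that
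\[
\Psi(z)=O_n(z)B_\frf(z,y)B_\frf(z)^{-n}
\]
is single-valued on $\bbC\setminus\frf$. It has constant modulus $m_k=1+o(1)$ on the $k$th interval of $\frf$. Choose the phase so that $\Psi(z)=cz^n+O(z^{n-1})$ with $c>0$. As $|\Psi|$ is symmetric about $\bbR$, we then have $\Psi(\bar z)=\overline{\Psi(z)}$. The function $V(z)=\Psi(z)/(z-y)$ is analytic and zero-free on $\bbC\setminus\frf$. Since $nb\to0$,
\begin{equation}\label{V}
|V(z)|=(1+o(1))\,4/b\qquad\text{uniformly for }|z|\le2b .
\end{equation}

\emph{Upper bound for $t_n$.} As in \cite{Widom}, we use the polynomial part of $\Psi$. Surround the intervals of $\frf$ by fixed, mutually exterior, positively oriented circles $\gamma_k$, with $0$ outside all of them. Inside $\gamma_k$, the function $\Psi+m_k^2/\Psi$ has the boundary value $2\Real\Psi$ from both sides of $\frf$, so it is analytic there. Let $\wti\Psi$ be this function inside each $\gamma_k$, and let $\wti\Psi=\Psi$ outside the circles. Then
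\[
P(z)=\wti\Psi(z)-\sum_k\frac{m_k^2}{2\pi i}\oint_{\gamma_k}\frac{dw}{\Psi(w)(w-z)}
\]
has no jump across the circles. So it is a polynomial of degree $n$ with leading coefficient $c$. Since $|\Psi|\to\infty$ uniformly on the circles, $P-\wti\Psi\to0$ uniformly on $\frf\cup[0,b]$. On this set $|\wti\Psi|\le2+o(1)$, where we use \eqref{V} on $[0,b]$. Hence
\begin{equation}\label{tup}
t_n(\fre)\le(2+o(1))/c .
\end{equation}

\emph{Upper bound for $\lambda_n$.} Let $\phi$ obey \eqref{phi} for $\fre$, with $\lambda=\lambda_n$. Integrating over a large circle,
\[
\frac{\lambda_n}c=\frac1{2\pi i}\oint\frac{\phi(z)\,dz}{V(z)\,z\sqrt{(z-a)(z-b)}} ,
\]
where the root is analytic off $[a,b]$ and asymptotic to $z$. Deform the contour into the circle $|z|=s$, ellipses with foci $a,b$ shrinking to $[a,b]$, and curves shrinking to $\frf$. We bound the three contributions, each up to a factor $1+o(1)$.

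On $|z|=s$, we have $|\phi|\le e^{nG_\fre}\le e^\delta$, and the root has modulus at least $(1-2\delta)b$. By \eqref{V}, the contribution is at most
\[
\frac{e^\delta}{4(1-2\delta)}\le\frac{1+4\delta}4 .
\]
Since $\limsup|\phi|\le1$ at $\fre$, the interval $[a,b]$ contributes at most
\[
\frac b{4a}\cdot\frac1\pi\int_a^b\frac{dx}{\sqrt{(x-a)(b-x)}}=\frac b{4a}\le\frac{1+2\delta}4 .
\]
On $\frf$, we have $|V(x)|\sqrt{(x-a)(x-b)}=1+o(1)$, so $\frf$ contributes at most $\ell/\pi$.

Adding these and using \eqref{tup}, we get $t_n\lambda_n\le(1+o(1))(1+3\delta+2\ell/\pi)$. By \eqref{tl}, the claim holds once finitely many $n$ are discarded.
\end{proof}

We will also use the fact that short intervals carry little equilibrium measure. If $\frf\subset\frf'\subset[0,1]$ and $I$ is an interval, then positivity of the logarithmic kernel on $[0,1]$ gives
\begin{equation}\label{energy}
\rho_{\frf'}(I)^2\log(1/|I|)\le\log(1/C(\frf'))\le\log(1/C(\frf)).
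\end{equation}

\begin{lemma}\label{Lgen}
Let $\frf\subset(0,1]$ be a finite gap set and $0<b<\min\frf$. For all but countably many $a\in(0,b)$, the set $\frf\cup[a,b]$ has a canonical generator.
\end{lemma}

\begin{proof}
Let $\rho_a$ be the equilibrium measure of $\frf\cup[a,b]$. Let $N:\frf\to\bbZ$ be continuous and not identically zero, and put $v(a)=\int_\frf N\,d\rho_a$. By \eqref{cg}, it suffices to show that $v(a)\in\bbZ$ for only countably many $a$. The usual formula for $\rho_a$ in terms of hyperelliptic integrals shows that $v$ is real analytic on $(0,b)$. So we need only show that $v$ is not constant.

Let $u$ solve the Dirichlet problem off $\frf$ with boundary values $N$. By symmetry, its normal derivative vanishes on $\bbR\setminus\frf$. As $u\not\equiv0$, it cannot vanish identically on any interval there. Hence $u$ has a fixed strict sign on $[a,b)$ when $a$ is close to $b$. For such $a$,
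\[
u(\infty)-v(a)=\int_{[a,b]}u\,d\rho_a\ne0 .
\]
By \eqref{energy}, this tends to $0$ as $a\uparrow b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tex}]
\emph{Step 1: Construction.} Put $\delta_j=2^{-j-4}\eta$. We choose intervals $I_j=[a_j,b_j]$ so that each $\frf_j=I_1\cup\dots\cup I_j$ has a canonical generator. Start with $I_1=[1-\delta_1,1]$, and set $n_1=1$ as an auxiliary value. For $j\ge2$, take $n_j>n_{j-1}$ and $b_j$ from Proposition \ref{Pstep}, applied to $\frf_{j-1}$ and $\delta_j$. By Lemma \ref{Lgen}, choose
\[
a_j\in[(1-\delta_j)b_j,\,(1-\delta_j/2)b_j]
\]
so that $\frf_j$ has a canonical generator. Define
\[
g_j=\max_{|z|\le2b_j}G_{\frf_j}(z),\qquad r_j=\rho_{\frf_{j-1}\cup[0,b_j]}([0,b_j]).
\]

With $\frf_{j-1}$ fixed, both numbers tend to $0$ as $b_j\to0$. For $r_j$ this is \eqref{energy}. For $g_j$, fix a disk $|z|\le r$ that misses $\frf_{j-1}$. On this disk, the maximum principle gives
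\[
G_{\frf_j}\le G_{I_j}\cdot\max_{|z|=r}G_{\frf_{j-1}}\Big/\min_{|z|=r}G_{I_j}.
\]
By scaling, $G_{I_j}$ is bounded on $|z|\le2b_j$ in terms of $\delta_j$ alone, while the minimum tends to $\infty$. We can therefore take $n_j$ so large that
\begin{equation}\label{choice}
2b_j\le\delta_{j-1}b_{j-1},\qquad n_{j-1}g_j\le\delta_{j-1},\qquad jr_j<d_j .
\end{equation}
Here $d_j$ is the least distance to $\bbZ$ of the numbers $\sum_{k\le j-2}N_k\rho_{\frf_{j-1}}(I_k)$, over all nonzero integer vectors with $|N_k|\le j$. It is positive by \eqref{cg}. (Take $d_2=1$.) Let
\[
\fre=\{0\}\cup\bigcup_{j\ge1}I_j .
\]

\emph{Step 2: Properties of $\fre$.} On $|z|\le2b_j$, we have $G_\fre\le g_j\le\delta_{j-1}$. So $\fre$ is regular at $0$, and it is clearly regular elsewhere. The gap $(b_{j+1},a_j)$ lies in that disk, and the critical points of $G_\fre$ lie one in each gap. Thus $PW(\fre)<\infty$.

The equilibrium measure of a fixed piece decreases as the set grows, and $\frf_{j-1}\subset\fre\subset\frf_{j-1}\cup[0,b_j]$. Hence
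\[
\sum_{k<j}|\rho_{\frf_{j-1}}(I_k)-\rho_\fre(I_k)|\le r_j .
\]
Modulo constants, a nonconstant continuous $N:\fre\to\bbZ$ is a finite nonzero sum $\sum N_k1_{I_k}$. Taking $j$ large and using $jr_j<d_j$, we see that $\int N\,d\rho_\fre\notin\bbZ$. So $\fre$ has a canonical generator.

For $j\ge2$, \eqref{choice} shows that \eqref{stephyp} holds with $\frf=\frf_{j-1}$, $[a,b]=I_j$, $s=2b_{j+1}$, $n=n_j$ and $\delta=\delta_j$. Also $\ell\le2\sum_k\delta_k=\eta/8$. This proves \eqref{exratio} for the sequence $\{n_j\}_{j\ge2}$.

\emph{Step 3: Failure of \eqref{surmise}.} Let $\calP$ be the family of nonnegative harmonic functions on $\bbC_+$ that vanish continuously on the interior of $I_1$. Equivalently, their representing measures do not charge that open interval. So $\calP$ is closed under locally uniform convergence on $\bbC_+$. We claim that
\begin{equation}\label{inP}
-\log\bigl(|F_\alpha|/\norm{F_\alpha}_\infty\bigr)\in\calP\qquad\text{for all }\alpha\in\Gamma^* .
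\end{equation}
For a finite gap set, a Widom minimizer divided by its norm is a finite product of factors $B(\cdot,x_k)$ \cite[Section 5]{Widom}. The $x_k$ are real by Lemma \ref{Lzeros}. So \eqref{inP} holds for the minimizers of the sets $\fre\cup[0,b_i]$ with the restricted character. These minimizers have norm at most $\norm{F_\alpha}_\infty$, and their limit points as $i\to\infty$ are trial functions for $\fre$ and $\alpha$. By uniqueness, they converge to $F_\alpha$, and their norms converge to $\norm{F_\alpha}_\infty$. This proves \eqref{inP}.

Suppose \eqref{surmise} held along a subsequence of $\{n_j\}$. Passing to a further subsequence, we may assume that $L_{n_j}$ and $F_{n_j}$ have a common limit $F$ and that $\norm{F_{n_j}}_\infty\to m\in[1,\infty)$. By \eqref{inP}, $-\log(|F|/m)\in\calP$, so $\norm F_\infty=m$. But \eqref{half} and \eqref{exratio} give $\norm F_\infty\le(1+\eta)m/2<m$, a contradiction.
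\end{proof}

\section{Averages of Reproducing Kernels}\label{s6}

In this section $\fre\subset\bbC$, and $d\beta$ denotes normalized Haar measure on $\bbH$.

\begin{proposition}\label{Pavg}
For a PW set,
\[
J(\alpha)=\int_\bbH\log K(\alpha\beta,\infty)\,d\beta
\]
is independent of $\alpha$. It therefore equals the mean of $\log K(\cdot,\infty)$ over $\Gamma^*$.
\end{proposition}

\begin{proof}
For each $w\in\Omega$, the function $K(\cdot,w)$ is bounded above. It is upper semicontinuous, by weak compactness of the unit ball of $H^2(\bbD)$. It is also bounded away from zero. Indeed, $K(\alpha,\infty)\ge e^{-2q(\alpha)}$, and for finite $w$ one applies Theorem \ref{TW} after a M\"obius map taking $w$ to $\infty$.

Fix $w\ne\infty$, and consider the reproducing kernels of $H^2(\alpha)$ at $0\in\bbD$ and at a point over $w$. Their Gram determinant is the squared norm of either kernel times the squared norm of the projection of the other onto its orthogonal complement. The complement of the kernel at $w$ is $B(\cdot,w)H^2(\alpha\chi_w^{-1})$, and multiplication by $B(\cdot,w)$ is isometric. The same holds at $\infty$. Computing the determinant both ways gives
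\[
K(\alpha,w)\,e^{-2G(w)}K(\alpha\chi_w^{-1},\infty)=K(\alpha,\infty)\,e^{-2G(w)}K(\alpha\chi_\fre^{-1},w),
\]
that is,
\begin{equation}\label{gram}
\log\frac{K(\alpha\chi_w^{-1},\infty)}{K(\alpha,\infty)}=\log\frac{K(\alpha\chi_\fre^{-1},w)}{K(\alpha,w)} .
\end{equation}
Replace $\alpha$ by $\alpha\beta$ and integrate over $\bbH$. The right side integrates to zero because $\chi_\fre\in\bbH$. Hence $J$ is invariant under the group generated by all the $\chi_w$.

This group is dense in $\Gamma^*$. For if it annihilates $N$, then $u_N$ is integer valued by \eqref{char}, so it is constant, and so is $N$. By Fatou's lemma, $J$ is upper semicontinuous. Approximating $\alpha'$ by points in the orbit of $\alpha$, we get $J(\alpha')\ge J(\alpha)$. Since $\alpha$ and $\alpha'$ are arbitrary, $J$ is constant. The last assertion follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tplane}(a)]
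The second inequality holds because $L_n$ is a trial function. For the first, suppose that $\norm{F_n}_\infty\le D$ for all large $n$, and fix a noncritical $\eps$. Restricting $F_n$ to $\Omega_\eps$ shows that $K_\eps(\chi_\fre^n,\infty)\ge D^{-2}$ for large $n$. These characters are dense in $\bbH_\eps$, so the bound holds on all of $\bbH_\eps$ by upper semicontinuity. Proposition \ref{Pavg}, applied to $\fre^\eps$, gives
\[
\int_{\Gamma_\eps^*}\log K_\eps(\alpha,\infty)\,d\alpha\ge-2\log D .
\]
On the other hand, applying \eqref{cauchy} to a product of two $H^2$ functions gives
\[
K_\eps(\alpha,\infty)\,K_\eps(\nu_\eps\alpha^{-1},\infty)\le e^{-2PW_\eps}.
\]
So the same integral is at most $-PW_\eps$. Thus $PW_\eps\le2\log D$, and \eqref{PWeps} completes the proof.
\end{proof}

\begin{proposition}\label{PDCT}
Let $\fre$ be a PW set. If the restriction of $q$ to $\bbH$ is continuous at $\bdone$, then $\fre$ obeys DCT.
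\end{proposition}

\begin{proof}
Multiplication by $F_\beta$ shows that $K(\alpha\beta,\infty)\ge e^{-2q(\beta)}K(\alpha,\infty)$. So the functions $v_\alpha(\beta)=\log K(\alpha\beta,\infty)$ on $\bbH$ obey
\[
|v_\alpha(\beta\beta')-v_\alpha(\beta')|\le2\max\{q(\beta),q(\beta^{-1})\}.
\]
They therefore form an equicontinuous, uniformly bounded family.

Let $\alpha_j\to\alpha$ in $\Gamma^*$, and let $v$ be a uniform limit point of $v_{\alpha_j}$. By upper semicontinuity, $v\le v_\alpha$. By Proposition \ref{Pavg}, these two continuous functions have the same integral over $\bbH$, so they are equal. By the Arzel\`a--Ascoli theorem, $v_{\alpha_j}\to v_\alpha$. Evaluating at $\bdone$ shows that $K(\cdot,\infty)$ is continuous, and Theorem \ref{THH} applies.
\end{proof}

\section{Proof of the Main Theorem}\label{s7}

It remains to pass from almost periodicity to continuity on $\bbH$. The next lemma is a variant of \cite[Lemma 3.5]{CSYZ}.

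\begin{lemma}\label{Lap}
Let $A_n$ be a real almost periodic sequence with $\inf_nA_n=0$. Suppose that $q(\beta)\le\liminf A_{n_j}$ whenever $n_j\to+\infty$ and $\chi_\fre^{n_j}\to\beta$. Then the restriction of $q$ to $\bbH$ is continuous at $\bdone$.
\end{lemma}

\begin{proof}
Write $A_n=A(\tau^n)$, where $A$ is continuous on a compact metrizable group $\bbK$ in which the powers of $\tau$ are dense. Replacing $\bbK$ by the closure of $\{(\tau^n,\chi_\fre^n)\}$ in $\bbK\times\bbH$, we may assume that there is a continuous homomorphism $\Pi$ of $\bbK$ onto $\bbH$ with $\Pi(\tau)=\chi_\fre$.

Each point of $\bbK$ is a limit of $\tau^{n_j}$ with $n_j\to+\infty$, so $q\circ\Pi\le A$. The function $A$ vanishes at some point, and by \eqref{subadd}, $\Pi$ maps that point to $\bdone$. A continuous surjective homomorphism of compact groups is open. So for each $\eps>0$, the set $\Pi(\{A<\eps\})$ is a neighborhood of $\bdone$ in $\bbH$ on which $q<\eps$.
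\end{proof}

\begin{proof}[Proof of Theorem \ref{Tplane}(b)]
Under PW and DCT, $q$ is continuous, so $\norm{F_n}_\infty=\exp q(\chi_\fre^n)$ is almost periodic. Conversely, suppose that this sequence is almost periodic. It is then bounded, so $\fre$ is a PW set by part (a). The sequence $A_n=q(\chi_\fre^n)$, $n\ge0$, is almost periodic and nonnegative, with $A_0=0$. It satisfies the hypothesis of Lemma \ref{Lap} because $q$ is lower semicontinuous. Proposition \ref{PDCT} now gives DCT.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
That (i) implies (ii) and (iv) is known \cite{CSYZ,CSZ5}, and it also follows quickly from the above. Under (i), $q$ is continuous. Proposition \ref{Pcont} and compactness of $\bbH$ then give $e_n\to0$. By Montel's theorem and uniqueness, $\alpha\mapsto F_\alpha$ is continuous, which yields the almost periodicity in (ii). Moreover, $W_n-2\norm{F_n}_\infty\to0$, and $\norm{F_n}_\infty\ge1$ tends to $1$ along any sequence with $\chi_\fre^n\to\bdone$. This gives (iv).

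By definition, (ii) implies (iii). By Theorem \ref{Tplane}(b), (iii) implies (i).

Finally, assume (iv). The Widom factors are bounded, so $\fre$ is a PW set by Theorem \ref{Tplane}(a). Write $\log(W_n/2)=A_n+o(1)$ with $A_n$ almost periodic. Then $\inf A_n=\liminf A_n=0$, and \eqref{lower} is the remaining hypothesis of Lemma \ref{Lap}. By Proposition \ref{PDCT}, $\fre$ obeys DCT.
\end{proof}

\end{document}
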